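\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A complete algorithm for point separation of variables in the Hamilton--Jacobi equation, and the complexity of the problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm which decides, in exponential time, whether an arbitrary natural Hamiltonian with rational coefficients admits separation coordinates, orthogonal or not. For L-systems, and for St\"ackel systems with a bounded number of additional quadratic integrals, a randomized version runs in polynomial time on any Riemannian manifold. We also prove that the general problem, with indefinite metrics allowed, is at least as hard as solving real polynomial equations. In particular, it is NP-hard.
\end{abstract}

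\section{Introduction}

Consider a domain with coordinates $q=(q^1,\ldots,q^n)$, $n\ge2$, a non-degenerate metric $\mathbf G$ of any signature, and the natural Hamiltonian
\begin{equation}\label{ham}
H=T+V=\sum_{i,j=1}^n g^{ij}(q)p_ip_j+V(q).
\end{equation}
We call $H$ \emph{separable} if on some non-empty open set there are real coordinates $Q=Q(q)$ in which the Hamilton--Jacobi equation $H=E$ has a complete integral
\[
\mathcal S=\sum_{i=1}^n\mathcal S_i(Q^i,\alpha),\qquad
\det\left[\frac{\partial^2\mathcal S}{\partial Q^i\partial\alpha^j}\right]\ne0 .
\]
Jacobi's problem \cite{jac} is to decide whether such coordinates exist, and to find them.

Separability has been characterized by the existence of Killing vectors and tensors with certain non-linear properties \cite{eis,shap,km,ben97}. The algorithms known to us which search for these objects in arbitrary dimension cover special classes. Waksj\"o and Rauch-Wojciechowski \cite{wrw} solved the problem in Euclidean space and on the sphere. Grigoryev and Tsiganov \cite{gt} wrote a program for L-systems on any Riemannian manifold. It relies on a general solver of differential equations, which they report to be adequate up to $n=10$ for polynomial potentials. The Benenti--Eisenhart--Kalnins--Miller algorithm of Rajaratnam and McLenaghan \cite{rm1,rm2} extends the method of L-tensors by recursion over warped products. It is complete for orthogonal separation in constant curvature, but it does not reach general St\"ackel metrics or non-orthogonal coordinates.

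In this paper we remove these restrictions. We assume that $g^{ij}$ and $V$ belong to $\mathbb Q(q)$, and that their numerators and denominators are given as lists of monomials with binary integer coefficients. The \emph{size} $\ell$ of the input is its length plus $n$ plus the largest degree. Time means the number of bit operations. The results are as follows.
\begin{itemize}
\item Separability of any such $H$ is decidable in time $2^{\ell^{O(1)}}$. In the separable case the algorithm returns data from which the coordinates are obtained by ordinary differential equations and quadratures (Theorem \ref{th-alg}).
\item For positive-definite metrics, L-systems are recognized in randomized time $\ell^{O(1)}$. Orthogonal separability in general is decided in randomized time $\ell^{O(s+1)}$, where $n+s$ is the number of linearly independent quadratic integrals (Theorems \ref{th-L} and \ref{th-s}).
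\item Real solvability of polynomial equations reduces in polynomial time to separability (Theorem \ref{th-hard}). So, unless $\mathrm P=\mathrm{NP}$, no deterministic polynomial-time test can cover all natural Hamiltonians.
\end{itemize}

\section{Criterion of point separability}

We use the bracket $\{F,F'\}=\partial_pF\cdot\partial_qF'-\partial_qF\cdot\partial_pF'$. A \emph{linear integral} $X=\sum X^ip_i$ is identified with a vector field. A \emph{quadratic integral} is a function $\sum K^{ij}p_ip_j+U(q)$ commuting with $H$. Equivalently, $\mathbf K$ is a Killing tensor and $dU=\mathbf K\,dV$. Here $\mathbf K$ acts on 1-forms and on vectors by means of the metric.

A \emph{complete set} consists of $r$ linear integrals $X_\alpha$ and $m=n-r$ quadratic integrals $H_b$, with Killing tensors $\mathbf K_b$, such that
\begin{itemize}
\item[(a)] all of them are in involution, and the fields $X_\alpha$ are pointwise independent;
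\item[(b)] there are pointwise independent 1-forms $\theta^1,\ldots,\theta^m$ with
\begin{equation}\label{eig}
\theta^a(X_\alpha)=0,\qquad \mathbf K_b\theta^a=\lambda_b^a\theta^a,\qquad\det(\lambda_b^a)\ne0 .
\end{equation}
\end{itemize}
The following is a version of the criteria of Shapovalov \cite{shap}, Kalnins and Miller \cite{km} and Benenti \cite{ben97}. We need it in exactly this form, so we include a proof.

\begin{theorem}\label{th-crit}
The Hamiltonian (\ref{ham}) is separable if and only if it has a complete set on some non-empty open set.
\end{theorem}

\begin{proof}
For necessity we use the classical standard form \cite{shap,ben80,ben97}; see also \cite[Section 2]{cr} for the geodesic case. It states that a separable $H$ admits local coordinates $(x^1,\ldots,x^m,t^1,\ldots,t^r)$, with momenta $(P,c)$, in which either $m=0$ and $H$ depends on $c$ only, or $H=H_1$, where
\[
\sum_{b=1}^m\mu_a^b(x^a)H_b=\varepsilon_aP_a^2+P_a\,\xi_a(x^a,c)+\eta_a(x^a,c)+V_a(x^a),\qquad a=1,\ldots,m.
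\]
Here $\det\mu\ne0$, $\varepsilon_a\in\{0,\pm1\}$, $\xi_a$ is linear and $\eta_a$ is quadratic in $c$. The functions $c_\alpha,H_b$ are in involution, being defined by separated relations. If $\varphi=\mu^{-1}$, then $\varphi_1^a\ne0$ because the metric is non-degenerate. So (\ref{eig}) holds with $\theta^a=dx^a$ and $\lambda_b^a=\varphi_b^a/\varphi_1^a$.

Conversely, take a complete set and coordinates $(x,t)$ with $X_\alpha=\partial/\partial t^\alpha$. The functions $H,H_b$ do not depend on $t$. The lines $\mathbb R\theta^a$ are the joint eigenspaces of the $\mathbf K_b$ in the span of the $dx$, so we can take $\theta^a$ independent of $t$. Let $E_a$ be the dual frame on the $x$-space, with $[E_a,E_e]=\sum_fC_{ae}^fE_f$. Write $p=\sum P_a\theta^a+c\cdot dt$. The linear forms $w_a=\partial H/\partial P_a$ in the momenta are independent, and (\ref{eig}) says that $\partial H_b/\partial P_a=\lambda_b^aw_a$.

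Now put $\mu=\lambda^{-1}$ and
\[
\Phi_e=\sum_b\mu_e^bH_b,\qquad
N_{ea}=\sum_b\mu_e^b\,E_aH_b=E_a\Phi_e+\sum_f\gamma_{ea}^f(x)\Phi_f,
\]
where $E_a$ acts at fixed $(P,c)$. Since $\partial\Phi_e/\partial P_f=\delta_{ef}w_e$, we have
\begin{equation}\label{dN}
\frac{\partial w_e}{\partial P_f}=0,\qquad\frac{\partial N_{ea}}{\partial P_f}=\gamma_{ea}^fw_f\qquad(f\ne e).
\end{equation}
The involution of the $H_b$ reads
\[
w_aN_{ea}-w_eN_{ae}+w_aw_e\sum_fC_{ae}^fP_f=0,\qquad a\ne e.
\]
Its derivative in $P_f$, $f\ne a,e$, is a linear relation between the independent products $w_aw_f$, $w_ew_f$, $w_aw_e$. Hence $C_{ae}^f=0$ for distinct indices. By the Frobenius theorem we may change $x$ and rescale the forms so that $\theta^a=dx^a$.

Then $w_aN_{ea}=w_eN_{ae}$. So $N_{ea}=w_eB_{ae}$ for $a\ne e$, where $B_{ae}=B_{ea}$ is a linear form in the momenta. By (\ref{dN}) it contains no $P_f$ with $f\ne e$, and by symmetry no $P_f$ with $f\ne a$. Thus $B_{ae}$ is a linear form in $c$ alone.

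Where all $w_a\ne0$, solve the equations $H_b=h_b$ for $P$. By involution $P_a=\partial_aW(x,c,h)$ for some $W$. Differentiating the equations gives $N_{ea}+w_e\partial_aP_e=0$, that is,
\[
\partial_a\partial_eW=-B_{ae}(x,c),\qquad a\ne e.
\]
Integration over a coordinate box yields $W=\sum_aW_a(x^a,c,h)+c\cdot f(x)$. Finally, $H$ is constant on the Lagrangian level sets of $(c,H_b)$. Therefore $c\cdot t+W$ is a complete integral, and it is separated in the coordinates $(x,\,t+f(x))$.
\end{proof}

\noindent\textbf{Remark:} For orthogonal separation one Killing tensor is enough. When several forms $\theta^a$ are null, Benenti's criterion contains an additional condition, see \cite[Section 2]{cr}. In Theorem \ref{th-crit} the involution of the $H_b$ plays this role. It is the source of the hardness proved below.

\section{The algorithm for finding separation coordinates}

Fix $r\in\{0,\ldots,n\}$. We shall reduce the search for a complete set to an algebraic problem at a single point. Prolongation followed by linear algebra at a point is an established way of counting Killing tensors \cite{krm,vol,ks}. The description of separation coordinates by algebraic equations was developed, in constant curvature, by Sch\"obel \cite{sch}. We need to treat non-linear conditions for an arbitrary metric, with a bound on the cost.

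\medskip\noindent\emph{The first step: a linear system.}
Regard a Killing tensor of rank $k=1,2$ as a form $K(q,\dot q)$ in the velocities. Its equation is
\[
(\dot q\cdot\partial_q)K=\sum\Gamma^l_{ij}\,\dot q^i\dot q^j\,\partial K/\partial\dot q^l.
\]
Differentiate it $k$ times in $q$. The derivatives of order $k+1$ enter through the operator $\dot q\cdot\partial_q$ from polynomials of bidegree $(k+1,k)$ in $(q,\dot q)$ to those of bidegree $(k,k+1)$. This is a bijection, since it is the lowering operator between the weight spaces $1$ and $-1$ of an $\mathfrak{sl}_2$-module. So these derivatives are linear combinations of the lower ones.

Let $y\in\mathbb R^N$, $N=O(n^5)$, collect the 1-jets of the $X_\alpha$, the 2-jets of the $\mathbf K_b$ and the potentials $U_b$. Together with $dU_b=\mathbf K_bdV$ we obtain a system
\begin{equation}\label{lin}
\partial_iy=A_i(q)\,y,\qquad i=1,\ldots,n,
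\end{equation}
with rational coefficients. Every solution of it consists of the jets of its own components of order zero.

\medskip\noindent\emph{The second step: identities.}
Let $\Psi$ be the following list of polynomials in $y$ over $\mathbb Q(q)$. It contains the coefficients, with respect to $p$, of all the brackets between $H$, $X_\alpha$ and $H_b$. It also contains the components of
\begin{equation}\label{wedge}
X_1\wedge\dots\wedge X_r\wedge\mathbf K_bX_\alpha,\qquad
X_1\wedge\dots\wedge X_r\wedge(\mathbf K_b\mathbf K_e-\mathbf K_e\mathbf K_b)\partial_i .
\end{equation}
For independent $X_\alpha$, the expressions (\ref{wedge}) vanish exactly when the $\mathbf K_b$ preserve the annihilator of the $X_\alpha$ and commute on it. We must find the solutions of (\ref{lin}) on which $\Psi$ vanishes identically.

The method applies to any list $\Psi$ of degree at most $d$ in $y$; here $d=n+2$. The space $\mathcal P$ of all such polynomials has dimension $M=\binom{N+d}{d}$ over $\mathbb Q(q)$. It is preserved by the operators
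\[
D_i=\partial_i+(A_iy)\cdot\partial_y,\qquad D_w=\sum w^iD_i .
\]
Their commutators are
\[
[D_i,D_j]=(\Omega_{ij}y)\cdot\partial_y,\qquad
\Omega_{ij}=\partial_iA_j-\partial_jA_i+A_jA_i-A_iA_j .
\]
Add to $\Psi$ the components of $\Omega_{ij}y$, multiplied by all monomials in $y$ of degree less than $d$. They vanish on every solution of (\ref{lin}), so the problem is unchanged. Let $\mathcal M\subset\mathcal P$ be the span over $\mathbb Q(q)$ of all $D_{i_1}\cdots D_{i_k}\psi$ with $k\ge0$, $\psi\in\Psi$.

\begin{lemma}\label{lem-id}
{\rm(i)} The space $\mathcal M$ is spanned by the $D_w^k\psi$ with $\psi\in\Psi$, $k\le M$ and $w\in\{0,\ldots,M\}^n$.

{\rm(ii)} Choose a basis $f_1,\ldots,f_\rho$ of $\mathcal M$ among them. Let $q_0$ be a point where $A_i$ and $\Psi$ are defined and the polynomials $f_j(q_0,\cdot)$ are linearly independent. Then (\ref{lin}) has a solution near $q_0$ with $y(q_0)=y_0$ and $\Psi(q,y(q))\equiv0$ if and only if all $f_j(q_0,y_0)=0$.
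\end{lemma}

\begin{proof}
(i) Let $\mathcal M_k$ be the span of the derivatives of order at most $k$. Once $\mathcal M_k=\mathcal M_{k+1}$, the chain is constant, so $\mathcal M=\mathcal M_M$. We have $[D_i,D_j]\mathcal P\subset\mathcal M_0$. Hence $D_{i_1}\cdots D_{i_k}\psi$ is symmetric in its indices modulo $\mathcal M_{k-2}$. By induction, $\mathcal M$ is spanned by the coefficients of the polynomials $w\mapsto D_w^k\psi$, $k\le M$. These coefficients are combinations of the values on the grid.

(ii) Necessity is clear. Conversely, by Cramer's rule the $\psi$ and the $D_if_j$ are combinations of $f_1,\ldots,f_\rho$ with coefficients regular near $q_0$. Define $y(q)$ by integrating $\partial_\tau y=A_wy$ along the rays $q=q_0+\tau w$, where $A_w=\sum w^iA_i$. On each ray the functions $f_j(q,y(q))$ satisfy a homogeneous linear system with zero initial data. So they vanish, and $\Psi(q,y(q))\equiv0$. In particular $\Omega_{ij}y=0$. The vector $Z_i=\partial y/\partial w^i-\tau A_iy$ vanishes at $\tau=0$ and satisfies
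\[
\partial_\tau Z_i=A_wZ_i+\tau\sum_jw^j\Omega_{ij}y=A_wZ_i .
\]
Hence $Z_i=0$, which is (\ref{lin}).
\end{proof}

We also need a bound on sizes. By Cramer's rule for $g_{ij}$, the entries of $A_i$ and the coefficients of $\Psi$ have a common denominator $\delta\in\mathbb Z[q]$ such that $\delta$ and all the numerators have degree and coefficient length $\ell^{O(1)}$. We include in $\delta$ the denominators of the input and the numerator of $\det(g^{ij})$. The identity
\[
\delta^{k+2}D_i(P/\delta^{k+1})=\delta\,\partial_iP-(k+1)P\,\partial_i\delta+(\delta A_iy)\cdot\partial_yP
\]
shows by induction that
\begin{equation}\label{size}
\delta^{k+1}D_w^k\psi\in\mathbb Z[q,w,y]\quad\text{has degree and coefficient length }(\ell+k)^{O(1)}.
\end{equation}

\medskip\noindent\emph{The third step: real algebra.}
We use two results from \cite[Chapters 13, 14]{bpr}. They concern a system of $a$ polynomial equations and inequalities of degree at most $b\ge2$ in $k$ real unknowns, with integer coefficients of length at most $\tau$.
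\begin{itemize}
\item[(R1)] One can decide its solvability, and find a real algebraic solution if there is any solution, in time $\tau^{O(1)}(ab)^{O(k)}$.
\item[(R2)] If the polynomials also contain $k'$ parameters, solvability is determined by the signs of finitely many polynomials in the parameters, whose degrees add up to at most $(ab)^{O(kk')}$.
\end{itemize}
Compute a basis $f_j$ as in Lemma \ref{lem-id}, and the numerator $\delta_1(q)$ of a non-zero maximal minor of its coefficient matrix. Apply (R1) to the system in the unknowns $q_0,y_0,\theta^a,\lambda_b^a$ which consists of (\ref{eig}) at the point $q_0$ and of
\begin{equation}\label{final}
f_j(q_0,y_0)=0,\quad\delta(q_0)\delta_1(q_0)\ne0,\quad
X_1\wedge\dots\wedge X_r\ne0,\quad\theta^1\wedge\dots\wedge\theta^m\ne0 .
\end{equation}

\begin{theorem}\label{th-alg}
The Hamiltonian (\ref{ham}) is separable if and only if this system has a real solution for some $r$. This is decided in time $2^{\ell^{O(1)}}$. In the separable case the algorithm returns a point and the initial values of a complete set at it, all of them real algebraic numbers.
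\end{theorem}

\begin{proof}
A complete set gives a solution at any point of its domain where $\delta\delta_1\ne0$. Conversely, given a solution, Lemma \ref{lem-id} yields integrals near $q_0$ which satisfy (a) and for which (\ref{wedge}) vanishes. Since $\det\lambda\ne0$, some constant combination of the $\mathbf K_b$ has $m$ distinct real eigenvalues on the annihilator of the $X_\alpha$ at $q_0$, and hence near $q_0$. Its eigenforms there are common to all the $\mathbf K_b$. So (b) holds near $q_0$, and Theorem \ref{th-crit} applies.

The number $M$, the length of $\Psi$ and the size of the grid are $2^{\ell^{O(1)}}$. By (\ref{size}), the same bound holds for the degrees and coefficient lengths of all the polynomials and minors involved. There are only $\ell^{O(1)}$ variables, so it also holds for the number of their terms. Thus the differentiations, fraction-free Gaussian elimination over $\mathbb Z[q]$, and (R1) take time $2^{\ell^{O(1)}}$.
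\end{proof}

\noindent\textbf{Remark:} The complete set is recovered from $y_0$ by integrating (\ref{lin}) along rays. The proof of Theorem \ref{th-crit} then produces the separation coordinates by ordinary differential equations and quadratures.

\section{Examples}

We first treat two classes for which the algorithm becomes polynomial, and then a family for which the problem is hard.

\subsection{The L-systems}

In this subsection and the next, the input includes an open cube with rational vertices on which $H$ is regular and $\mathbf G$ is positive-definite. All questions refer to open subsets of this cube. By transport along segments and analyticity, a local solution of (\ref{lin}) extends to the whole cube, together with all the identities that it satisfies. Now $y$ describes a single quadratic integral.

Suppose that $d$ is bounded, so that $M=\ell^{O(1)}$. Suppose also that $\Psi$ comes from fixed tensor expressions in $\mathbf K$, $\mathbf G$, $V$ and their derivatives. Then the exponential grid of Lemma \ref{lem-id} can be replaced by a few lines.

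\begin{lemma}\label{lem-rand}
For rational $q_0,w_1,\ldots,w_M$ with $\delta(q_0)\neq0$, the equations
\begin{equation}\label{lines}
(D_{w_j}^k\psi)(q_0,y_0)=0,\qquad\psi\in\Psi,\quad j,k\le M,
\end{equation}
can be written down in polynomial time. For $(q_0,w_1,\ldots,w_M)$ outside a hypersurface of degree $\ell^{O(1)}$, they define exactly the initial values of the solutions of (\ref{lin}) with $\Psi\equiv0$.
\end{lemma}

\begin{proof}
Let $Y(\tau)$ be the fundamental matrix of (\ref{lin}) along the line $q_0+\tau w_j$. The left side of (\ref{lines}) is the $k$-th derivative of $\psi(q_0+\tau w_j,Y(\tau)y_0)$ at $\tau=0$. So it is computed with power series in one variable truncated at order $M$, and (\ref{size}) bounds the length of the numbers.

By Lemma \ref{lem-id}(i), some $\rho\le M$ polynomials $D_{w_j}^{k_j}\psi_j$ form a basis of $\mathcal M$ for suitable $w_j$. Hence one of their minors is a non-zero rational function of $(q,w_1,\ldots,w_M)$, of degree $\ell^{O(1)}$. Where it is defined and non-zero, the proof of Lemma \ref{lem-id}(ii) applies.
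\end{proof}

We choose all parameters at random from a grid with $2^{\ell^C}$ values of each coordinate, where $C$ is a large absolute constant. By the Schwartz--Zippel lemma \cite{sz}, they avoid a given hypersurface of degree $2^{\ell^{O(1)}}$ with probability at least $1-2^{-\ell}$. We shall use the following consequence of (R2), for systems with polynomially many variables and conditions, and of polynomial degree:
\begin{itemize}
\item[($*$)] if the system is solvable for a dense set of parameters in an open box, it is solvable for all parameters in this box outside a hypersurface of degree $2^{\ell^{O(1)}}$.
\end{itemize}
Indeed, solvability is locally constant away from the zeros of the non-zero polynomials in (R2).

Recall \cite{ben16,gt} that $H$ is an \emph{L-system} if there is a symmetric tensor $\mathbf L$ with simple eigenvalues such that, with $\sigma=\operatorname{tr}\mathbf L$ and $\mathbf K=\sigma\mathbf G-\mathbf L$,
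\begin{equation}\label{Leq}
2\nabla_kL_{ij}=g_{ik}\partial_j\sigma+g_{jk}\partial_i\sigma,\qquad d(\mathbf K\,dV)=0 .
\end{equation}

\begin{theorem}\label{th-L}
With probability at least $1-2^{-\ell}$ and in time $\ell^{O(1)}$, one can decide whether $H$ is an L-system and, if it is, find the initial values of an L-tensor.
\end{theorem}

\begin{proof}
The tensor $\mathbf K$ is Killing, and $\mathbf L=\frac{\operatorname{tr}\mathbf K}{n-1}\mathbf G-\mathbf K$. So (\ref{Leq}) is a list $\Psi$ with $d=1$. With the normalization $U(q_0)=0$, the linear equations (\ref{lines}) give the space of its solutions, say of dimension $e$. Cut out a line in it by $e-1$ random linear equations on $y_0$, and test whether the discriminant of $\mathbf L(q_0)$ is non-zero on this line.

A positive answer gives an L-tensor by Lemma \ref{lem-rand}. Conversely, if an L-tensor exists, its eigenvalues are simple on a dense subset of the cube. For $q_0$ in this subset a generic line passes the test. Now apply ($*$).
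\end{proof}

\subsection{St\"ackel systems with few additional integrals}

By the Eisenhart--Benenti theorem \cite{eis,ben16}, $H$ is separable in orthogonal coordinates if and only if it has a quadratic integral whose Killing tensor has simple eigenvalues and normal eigenvectors. In that case there is an $n$-dimensional space of quadratic integrals, modulo constants, whose generic member has these properties. For simple eigenvalues, normality is equivalent to the vanishing of the Haantjes tensor \cite{haa}.

Let $n+s$ be the dimension of the space of all quadratic integrals modulo constants. Lemma \ref{lem-rand} with $d=1$ computes $s$ in randomized polynomial time. If $s<0$, there is no orthogonal separation.

\begin{theorem}\label{th-s}
For $s\ge0$, with probability at least $1-2^{-\ell}$ and in time $\ell^{O(s+1)}$, one can decide whether $H$ is orthogonally separable and, if it is, find the initial values of a Killing tensor as above.
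\end{theorem}

\begin{proof}
Impose $U(q_0)=0$ and $n-1$ random linear equations on the initial values of the integrals. This leaves a space $Z$ of dimension $s+1$. The Haantjes tensor has degree $4$ in $y$, so Lemma \ref{lem-rand} expresses its vanishing by $\ell^{O(1)}$ equations of degree at most $4$ on $Z$. Add the condition that the discriminant of $\mathbf K(q_0)$ is non-zero, and apply (R1) with $s+1$ unknowns.

A solution gives the required tensor. Conversely, suppose that $H$ is orthogonally separable. Then $n-1$ generic linear equations cut out a generic line in the $n$-dimensional space mentioned above. So the system is solvable for a dense set of parameters, and ($*$) applies.
\end{proof}

No L-tensor, warped product structure or condition on the curvature is assumed here.

\subsection{A family with null coordinates}

Let $R$ be a constant tensor on $\mathbb R^\nu$ with the symmetries of a curvature tensor, and let $\mathcal F$ be a finite list of non-zero quadratic forms on $\mathbb R^\nu$. Take coordinates $u,v,x\in\mathbb R^\nu$ and $z\in\mathbb R^J$ with momenta $p,c,\rho,\pi$ respectively. Put
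\begin{equation}\label{fam}
H=c\cdot p+h(u,c)+\sum_{i=1}^\nu(\rho_i^2+x_ic_i^2)+\sum_{j=1}^JU_jI_j,
\end{equation}
where
\[
h=R(u,c,u,c),\qquad I_j=\pi_j^2+z_j^3 .
\]
The list $U_1,\ldots,U_J$ consists of $u_1,\ldots,u_\nu$, of all $x_i$ and $x_i^2$, and of the forms $\varphi(u)$, $\varphi\in\mathcal F$. The dimension is $n=3\nu+J$, and the metric is non-degenerate where all $U_j\ne0$. The first two terms define a Riemann extension in the sense of Patterson and Walker \cite{pw}. The other terms serve to exclude unwanted integrals.

\begin{theorem}\label{th-fam}
The Hamiltonian (\ref{fam}) is separable if and only if $\mathbb R^\nu$ has a basis in which all the forms of $\mathcal F$ are diagonal and $R_{ijkl}=0$ for all pairwise distinct $i,j,k,l$.
\end{theorem}

All curvilinear coordinates have to be taken into account, so we first describe all the quadratic integrals.

\begin{lemma}\label{lem-fib}
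Let $H=T_0+V_0+U\,I$, where $T_0+V_0$ is an analytic natural Hamiltonian in $(q,p)$, $U(q)$ is analytic and nowhere zero, and $I=\pi^2+z^3$. Then every local quadratic integral of $H$ has the form $F'(q,p)+C(q)I$.
\end{lemma}

\begin{proof}
Write the integral as $F=F_2+B\pi+CI+F_0$. Here $F_2,B,C,F_0$ are forms in $p$ of degrees $2,1,0,0$, with coefficients depending on $(q,z)$. Substitute $\pi^2=I-z^3$ in $\{H,F\}=0$. The terms odd in $\pi$ give
\begin{equation}\label{odd}
2U\partial_zF_2=-\{T_0,B\},\qquad2U\partial_zF_0=-\{V_0,B\},\qquad2U\partial_zC=-\{U,B\}.
\end{equation}
The terms linear in $p$ and free of $\pi$ and $I$ give
\[
U\,(2z^3\partial_zB+3z^2B)=\{V_0,F_2\}+\{T_0,F_0\}.
\]
Differentiating this in $z$ and using (\ref{odd}), we get
\[
\mathcal TB:=\partial_z(2z^3\partial_zB+3z^2B)=\mathcal LB,
\]
where $\mathcal L$ is a linear differential operator which involves $(q,p)$ only.

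The field $\partial_z$ preserves the metric, so it acts on the finite-dimensional space of Killing tensors on a small box. Hence $B$ satisfies a linear differential equation in $z$ with constant coefficients. As $(q,p)$ varies, the functions $B(q,p,\cdot)$ therefore span a finite-dimensional space $\mathcal E$ of exponential polynomials. By the last equation $\mathcal T\mathcal E\subset\mathcal E$.

However, $\mathcal Tz^k=(2k+3)(k+2)z^{k+1}$, and for $\kappa\ne0$ the operator $\mathcal T$ raises the degree of the polynomial factor of $e^{\kappa z}$ by three. So $\mathcal E=0$ and $B=0$. The lemma now follows from (\ref{odd}).
\end{proof}

For a function of $(u,c)$ we write $\dot f=c\cdot\partial_uf$.

\begin{lemma}\label{lem-int}
Every local quadratic integral of (\ref{fam}) has the form
\begin{equation}\label{int}
F=p\cdot Lc+S(u,c)+\sum_i\kappa_i(\rho_i^2+x_ic_i^2)+\sum_jf_jI_j+\mathrm{const}.
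\end{equation}
Here the matrix $L$ and the numbers $\kappa_i$ are constant, $\dot S=Lc\cdot\partial_uh$, the functions $f_j$ do not depend on $z$, and $df_j=\mathbf K\,dU_j$ for the Killing tensor $\mathbf K$ of $F$.
\end{lemma}

\begin{proof}
Put $H_0=c\cdot p+h$ and $H'=H_0+\sum(\rho_i^2+x_ic_i^2)$. Lemma \ref{lem-fib}, applied to each $z_j$, gives $F=F'+\sum f_jI_j$ with $F'$ and $f_j$ independent of $(z,\pi)$. Then $F'+\sum\beta_jf_j$ commutes with $H'+\sum\beta_jU_j$ for all constants $\beta_j$. So $F'$ is, up to a constant which we drop, a quadratic form commuting with $H'$, and $df_j=\mathbf K\,dU_j$.

In particular, $\mathbf K\,dx_i$ and $x_i\mathbf K\,dx_i$ are both closed. Hence $\mathbf K\,dx_i=\kappa_i(x_i)\,dx_i$, so $\rho_i$ enters $F'$ only through $\kappa_i\rho_i^2$. The coefficient of $\rho_i^3$ in $\{H',F'\}$ shows that $\kappa_i$ is constant. Thus $F''=F'-\sum\kappa_i(\rho_i^2+x_ic_i^2)$ is free of $\rho$ and commutes with $H'$.

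For any function $\phi$ free of $\rho$ we have
\[
\{H',\phi\}=\{H_0,\phi\}+2\sum_i\Bigl(\rho_i\frac{\partial\phi}{\partial x_i}+x_ic_i\frac{\partial\phi}{\partial v_i}\Bigr).
\]
If the left side is free of $\rho$ and $x$, then $\phi$ is independent of $x$, and consequently of $v$. Apply this first to $F''$. Then apply it to $f_i$, $i\le\nu$, for which $\{H',f_i\}=\partial F''/\partial p_i$. We obtain $f_i=f_i(u)$ and $F''=\sum p_i\dot f_i+S(u,c)$. Finally,
\[
0=\{H_0,F''\}=\sum_ip_i\ddot f_i+\dot S-\sum_i\dot f_i\,\frac{\partial h}{\partial u_i}.
\]
So $f_1,\ldots,f_\nu$ are affine functions, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-fam}]
\emph{Necessity.} Take a complete set. If $X$ is a linear integral, then $X^2$ has the form (\ref{int}) with zero potential. So all $f_j=0$, whence $L=0$ and $\kappa_i=0$. Thus every $X_\alpha$ lies in the span of the $\partial/\partial v_i$.

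Each tensor $\mathbf K$ of Lemma \ref{lem-int} acts on the null space $\mathcal N=\operatorname{span}(du)$ by $\mathbf K\,du_i=\sum L_{ik}du_k$. Being self-adjoint, it preserves $\mathcal N^\perp=\operatorname{span}(du,dx,dz)$, and it has the same eigenvalues on the quotient by $\mathcal N^\perp$ as on $\mathcal N$. So it has at most $n-\nu$ distinct eigenvalues. By (\ref{eig}), $m\le n-\nu$, that is, $r\ge\nu$. Therefore the $X_\alpha$ span all the $\partial/\partial v_i$, and the $\theta^a$ form a basis of $\mathcal N^\perp$.

At a fixed point, the combinations of the $\mathbf K_b$ give all the operators on $\mathcal N^\perp$ which are diagonal in this basis. They preserve $\mathcal N$, so $\mathcal N$ is spanned by $\nu$ of the $\theta^a$. Take these as the differentials of new linear coordinates $u_i$, and transform $v$ by the dual change. Then suitable constant combinations $F_1,\ldots,F_\nu$ of the $H_b$ begin in (\ref{int}) with $p_ic_i+S_i(u,c)$. For $\varphi\in\mathcal F$ the forms $\partial_i\varphi\,du_i$ are closed, where $\partial_i=\partial/\partial u_i$. So $\varphi$ is diagonal.

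In the bracket of two of the $F_i$, the terms with $\kappa$ contribute nothing to the part free of $I_1,\ldots,I_J$. This part, together with Lemma \ref{lem-int}, gives
\[
c_i\,\partial_iS_j=c_j\,\partial_jS_i,\qquad\dot S_i=c_i\,\partial_ih .
\]
Summing the first equation over $j$, we see that $h-\sum S_j$ does not depend on $u$. For $i\ne j$ the same equation gives $\partial_iS_j=c_jB_{ij}$, with $B_{ij}=B_{ji}$ linear in $c$. For distinct $i,j,k$ the expression $\partial_kB_{ij}=\partial_k\partial_iS_j/c_j$ is then totally symmetric.

Take four distinct indices, say $1,2,3,4$. Let $a_4$ be the coefficient of $c_4$ in $\partial_3B_{12}$, and define $a_1,a_2,a_3$ in the same way. Let $[ij|kl]$ be the coefficient of $c_kc_l$ in $\partial_i\partial_jh$. Each $\partial_1\partial_2S_j$ is divisible by $c_j$, so only $S_3$ and $S_4$ contribute to $[12|34]$. Hence
\[
[12|34]=a_3+a_4,\qquad[34|12]=a_1+a_2 .
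\]
These two numbers are equal, because $h(u,c)=h(c,u)$. Therefore $[12|34]$, and likewise $[13|24]$ and $[14|23]$, equals $\frac12(a_1+a_2+a_3+a_4)$. On the other hand,
\begin{gather*}
[12|34]=2(R_{1423}-R_{1342}),\qquad[13|24]=2(R_{1234}-R_{1423}),\\
[14|23]=2(R_{1342}-R_{1234}).
\end{gather*}
Their sum is zero, so all three vanish. Thus $R_{1234}=R_{1342}=R_{1423}$, and the Bianchi identity makes these components zero.

\emph{Sufficiency.} In the given basis $h$ is a combination of the products
\[
(u_ic_j-u_jc_i)(u_ic_k-u_kc_i)=3u_i^2c_jc_k+\dot\chi,\qquad
\chi=u_iu_ju_kc_i-u_i^2(u_jc_k+u_kc_j),
\]
where $j=k$ is allowed. So $h=\sum u_i^2h_i(c)+c\cdot\partial_u\bigl(a(u)\cdot c\bigr)$ for some vector function $a$. The point transformation $v'=v-a(u)$ turns $H_0$ into $\sum\bigl(c_ip_i'+u_i^2h_i(c)\bigr)$.

The coordinates $v'$ are ignorable. Fix their momenta $c$ and put $I_j=\beta_j$. Since the forms of $\mathcal F$ are diagonal, $H$ becomes a sum of $2\nu$ terms, each containing one pair $(u_i,p_i')$ or $(x_i,\rho_i)$. Equating them to constants gives a separated solution with $n$ parameters. It is complete wherever all $c_i,\rho_i,\pi_j$ are non-zero.
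\end{proof}

\subsection{Systems of polynomial equations}

The class $\exists\mathbb R$ consists of the problems reducible in polynomial time to the real solvability of a system of quadratic equations with integer coefficients. It contains NP; see \cite{scm}.

\begin{theorem}\label{th-hard}
Separability of natural Hamiltonians is $\exists\mathbb R$-hard. This holds even if the $g^{ij}$ are polynomials of degree at most $2$ and $V$ is a polynomial of degree at most $5$.
\end{theorem}

As in the universality theorems of Mn\"ev and Shor \cite{mn,shor}, we encode addition and multiplication by incidence conditions. Here they are conditions on binary quadratic forms.

\begin{proof}
\emph{Preparation of the equations.} Given a quadratic system, replace each unknown by a difference of two unknowns. Move the negative terms to the other side, and add $1$ to both sides. Evaluate each side by additions and multiplications, starting from $1$ and the unknowns, and introduce an unknown for each intermediate value. Equalities and copies are expressed by multiplication by $1$. In polynomial time we get a system $\Sigma$ of equations
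\[
t=1,\qquad t_1+t_2=t_3,\qquad t_1t_2=t_3,
\]
with distinct unknowns in each equation. If $\Sigma$ has a real solution, so does the original system. If the original system has one, then $\Sigma$ has a non-negative solution.

\emph{Quadratic forms.} Take a plane with coordinates $X,Y$ for each unknown and for each equation of $\Sigma$, and place on it the following forms:
\[
\begin{array}{l|l|l}
\text{plane of}&\text{fixed forms}&\text{forms depending on an unknown}\\ \hline
t&X^2&Y^2+2tXY\\
t=1&X^2,\ Y^2&(t-1)XY\\
t_1+t_2=t_3&&X^2-2t_3XY,\quad Y^2+2t_1XY,\quad X^2+Y^2-2t_2XY\\
t_1t_2=t_3&&X^2-2t_3XY,\quad Y^2+2t_1XY,\quad X^2+t_2Y^2
\end{array}
\]
Let $\mathcal C$ be the direct sum of these planes, and extend each form by zero. For an unknown $t$, let $b_t^0+t\,b_t^1$ be the sum of all the forms which depend on it. We allow projective values $t=t^1/t^0$, so that this form becomes $t^0b_t^0+t^1b_t^1$. We claim that $\Sigma$ is solvable if and only if
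\begin{itemize}
\item[(D)] for some projective values of the unknowns, the fixed forms and the forms $t^0b_t^0+t^1b_t^1$ are all diagonal in one basis of $\mathcal C$.
\end{itemize}

First, these forms are simultaneously diagonalizable on $\mathcal C$ if and only if they are so on each plane. One direction is trivial. For the other, the table shows that for any values the forms on each plane have a non-degenerate combination. So a generic combination $b$ of all the forms is non-degenerate on $\mathcal C$. The operators $b^{-1}b'$, where $b'$ runs over the forms, commute and are diagonalizable over $\mathbb R$. They are self-adjoint for $b$ and preserve each plane. Hence each plane has a $b$-orthogonal basis of common eigenvectors, which diagonalizes all the forms.

Next, the value of the polar form of $\alpha X^2+2\beta XY+\gamma Y^2$ on two vectors $(X,Y)$, $(X',Y')$ is
\[
\alpha\phi_1+\beta\phi_2+\gamma\phi_3,\qquad\phi=(XX',\ XY'+X'Y,\ YY').
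\]
The triples $\phi$ which come from bases are exactly those with $\phi_2^2>4\phi_1\phi_3$. So the first row of the table is diagonalizable exactly when $t$ is finite, and the second exactly when $t=1$. In the last two rows, with finite values, the first two forms force $\phi$ to be proportional to $(t_3,1,-t_1)$. The third form then gives $t_1+t_2=t_3$ or $t_1t_2=t_3$. The remaining inequality $1+4t_1t_3>0$ holds for non-negative values. This proves the claim.

\emph{The Hamiltonian.} For each unknown take one more plane $E_t$ with coordinates $X_t,Y_t$, and let $\mathbb R^\nu=\mathcal C\oplus\bigoplus_tE_t$. Let $\mathcal F$ consist of the fixed forms and of all $X_t^2+Y_t^2$. Put
\[
R=\sum_t\Bigl(2X_tY_t\circ b_t^0+(X_t^2-Y_t^2)\circ b_t^1\Bigr),
\]
where $(a\circ b)_{ijkl}=a_{ik}b_{jl}+a_{jl}b_{ik}-a_{il}b_{jk}-a_{jk}b_{il}$ is the Kulkarni--Nomizu product. We show that a basis as in Theorem \ref{th-fam} exists if and only if (D) holds.

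Suppose that it exists. The form $X_t^2+Y_t^2$ is diagonal of rank two. So $X_t,Y_t$ span the same plane as two members of the dual basis, and they vanish on all the basis vectors except two, $e_t$ and $e_t'$. These pairs are disjoint for different $t$. The remaining vectors $e_i$ form a basis of $\mathcal C$, in which the fixed forms are diagonal.

The projections of $e_t,e_t'$ to $E_t$ are non-zero and orthogonal. After rescaling they are $(\cos\omega,\sin\omega)$ and $(-\sin\omega,\cos\omega)$. For $i\ne j$ we get
\begin{equation}\label{comp}
R(e_t,e_i,e_t',e_j)=\bigl(\cos2\omega\;b_t^0-\sin2\omega\;b_t^1\bigr)(e_i,e_j).
\end{equation}
The left side vanishes, so (D) holds.

Conversely, assume (D). In each $E_t$ choose the orthonormal basis with $(\cos2\omega:-\sin2\omega)=(t^0:t^1)$, and join these bases to the basis of $\mathcal C$. The forms of $\mathcal F$ are then diagonal. Every component of $R$ with distinct indices is either trivially zero or, up to sign, of the type (\ref{comp}), so it vanishes.

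By Theorem \ref{th-fam}, the Hamiltonian (\ref{fam}) built from $R$ and $\mathcal F$ is separable if and only if the given system has a real solution. It is written down in polynomial time and has the stated degrees.
\end{proof}

\noindent\textbf{Remark:} The exponential time hypothesis asserts that 3-SAT in $k$ variables requires time $2^{\Omega(k)}$. Under this hypothesis, Theorem \ref{th-hard} excludes time $2^{\ell^\epsilon}$ for some $\epsilon>0$. The bound of Theorem \ref{th-alg} is then optimal up to the power of $\ell$.

\section{Conclusion}

For rational natural Hamiltonians, Jacobi's problem for point transformations has a complete algorithmic solution. Its cost is polynomial for the L-systems of \cite{gt}, and for orthogonal separation with a bounded number of additional integrals. In general the problem is $\exists\mathbb R$-hard. These are theoretical bounds; we have not implemented the algorithms.

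Two questions remain open. Our hard Hamiltonians have indefinite metrics, and we do not know whether the positive-definite case is always solvable in polynomial time. We also do not know whether the general problem belongs to $\exists\mathbb R$. The obstacle in our method is the unbounded degree of the identities (\ref{wedge}).

\begin{thebibliography}{99}

\bibitem{bpr} S. Basu, R. Pollack, M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{ben80} S. Benenti, Separability structures on Riemannian manifolds, \emph{Lecture Notes in Math.} 836, Springer, 1980, 512--538.

\bibitem{ben97} S. Benenti, Intrinsic characterization of the variable separation in the Hamilton--Jacobi equation, \emph{J. Math. Phys.} 38 (1997), 6578--6602.

\bibitem{ben16} S. Benenti, Separability in Riemannian manifolds, \emph{SIGMA} 12 (2016), 013.

\bibitem{cr} C. Chanu, G. Rastelli, Eigenvalues of Killing tensors and separable webs on Riemannian and pseudo-Riemannian manifolds, \emph{SIGMA} 3 (2007), 021.

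\bibitem{eis} L.P. Eisenhart, Separable systems of St\"ackel, \emph{Ann. of Math.} 35 (1934), 284--305.

\bibitem{gt} Yu.A. Grigoryev, A.V. Tsiganov, Symbolic software for separation of variables in the Hamilton--Jacobi equation for the L-systems, \emph{Regul. Chaotic Dyn.} 10 (2005), 413--422.

\bibitem{haa} J. Haantjes, On $X_m$-forming sets of eigenvectors, \emph{Indag. Math.} 17 (1955), 158--162.

\bibitem{jac} C.G.J. Jacobi, \emph{Vorlesungen \"uber Dynamik}, Berlin, 1866.

\bibitem{km} E.G. Kalnins, W. Miller, Killing tensors and nonorthogonal variable separation for Hamilton--Jacobi equations, \emph{SIAM J. Math. Anal.} 12 (1981), 617--629.

\bibitem{krm} B. Kruglikov, V.S. Matveev, Nonexistence of an integral of the 6th degree in momenta for the Zipoy--Voorhees metric, \emph{Phys. Rev. D} 85 (2012), 124057.

\bibitem{ks} B. Kruglikov, W. Steneker, Killing tensors in Koutras--McIntosh spacetimes, arXiv:2207.03474.

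\bibitem{mn} N.E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, \emph{Lecture Notes in Math.} 1346, Springer, 1988, 527--543.

\bibitem{pw} E.M. Patterson, A.G. Walker, Riemann extensions, \emph{Quart. J. Math.} 3 (1952), 19--28.

\bibitem{rm1} K. Rajaratnam, R.G. McLenaghan, Killing tensors, warped products and the orthogonal separation of the Hamilton--Jacobi equation, arXiv:1404.3161.

\bibitem{rm2} K. Rajaratnam, R.G. McLenaghan, Classification of Hamilton--Jacobi separation in orthogonal coordinates with diagonal curvature, arXiv:1404.2565.

\bibitem{scm} M. Schaefer, J. Cardinal, T. Miltzow, The existential theory of the reals as a complexity class: a compendium, arXiv:2407.18006.

\bibitem{sch} K. Sch\"obel, Are orthogonal separable coordinates really classified?, arXiv:1510.09028.

\bibitem{sz} J.T. Schwartz, Fast probabilistic algorithms for verification of polynomial identities, \emph{J. ACM} 27 (1980), 701--717.

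\bibitem{shap} V.N. Shapovalov, St\"ackel spaces, \emph{Sibirsk. Mat. Zh.} 20 (1979), 1117--1130.

\bibitem{shor} P.W. Shor, Stretchability of pseudolines is NP-hard, in \emph{Applied Geometry and Discrete Mathematics}, AMS, 1991, 531--554.

\bibitem{vol} A. Vollmer, Killing tensors in stationary and axially symmetric space-times, arXiv:1602.08968.

\bibitem{wrw} C. Waksj\"o, S. Rauch-Wojciechowski, How to find separation coordinates for the Hamilton--Jacobi equation: a criterion of separability for natural Hamiltonian systems, \emph{Math. Phys. Anal. Geom.} 6 (2003), 301--348.

\end{thebibliography}

\end{document}
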